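\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{The Heat Equation for the Non-Stationary\\ Ruijsenaars Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Macdonald polynomial theory the Cherednik--Macdonald--Mehta identity can be read as a difference heat equation. Langmann, Noumi and Shiraishi conjectured an affine analogue in 2020: the non-stationary Ruijsenaars functions are eigenfunctions of an explicit operator $\cT$. We prove this conjecture for any number of variables and generic $q,t,\kappa$. We first show that for $t=q^{-m}$ the functions are determined, up to a factor depending only on the two nomes, by a degree bound and a system of interpolation conditions. We then show that the action of $\cT$ respects both, and compute the remaining factor. As a corollary the heat equation characterises the non-stationary Ruijsenaars functions.
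\end{abstract}

\section{Introduction}

The non-stationary Ruijsenaars function $f(x|s)=f(x,p|s,\kappa|q,t)$ is a formal power series depending on variables $x=(x_1,\dots,x_N)$ and $s=(s_1,\dots,s_N)$, two nomes $p,\kappa$, and indeterminates $q,t$. We extend the variables to all integer indices by
\[
x_{i+N}=px_i,\qquad s_{i+N}=\kappa s_i .
\]
By a \emph{pair} $(a,b)$ we mean integers $a<b$, with $(a,b)$ and $(a+N,b+N)$ identified. Let $\theta$ run over the finitely supported functions from pairs to non-negative integers. Write $(z)_n=(z;q)_n$, put $s_a^{(l)}=q^{-\sum_{r>l}\theta_{ar}}s_a$ for $l\geq a$, and set
\begin{equation}\label{B}
B_{ab}:=\prod_{l\geq b}\frac{\bigl(ts_b^{(l)}/s_a^{(l)}\bigr)_{\theta_{al}}}{\bigl(qs_b^{(l)}/s_a^{(l)}\bigr)_{\theta_{al}}}
\prod_{l>b}\frac{\bigl(qs_b^{(l-1)}/ts_a^{(l)}\bigr)_{\theta_{al}}}{\bigl(s_b^{(l-1)}/s_a^{(l)}\bigr)_{\theta_{al}}}.
\end{equation}
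Then
\begin{equation}\label{f}
f(x|s):=\sum_\theta c(\theta|s)\prod_{(a,b)}(x_b/x_a)^{\theta_{ab}},\qquad
c(\theta|s):=\prod_{(a,b)}(q/t)^{\theta_{ab}}\frac{(t)_{\theta_{ab}}}{(q)_{\theta_{ab}}}B_{ab}.
\end{equation}
This is the series $f_{N,\infty}$ of \cite[Section 3.1]{LNS} with its factors regrouped. It is shown there to be a rescaling of the original series of Shiraishi \cite{Sh}.

Monomials are indexed by the affine root lattice $Q=\bigoplus_{k\in\Z/N}\Z\alpha_k$, where $x^{\alpha_k}=x_{k+1}/x_k$. We write $Q^+$ for the cone spanned by the $\alpha_k$, and $\alpha_{ab}=\alpha_a+\dots+\alpha_{b-1}$, so that $x^{\alpha_{ab}}=x_b/x_a$. The element $\delta=\alpha_1+\dots+\alpha_N$ has $x^\delta=p$ and $s^\delta=\kappa$. If $x^\mu=p^rx_1^{\mu_1}\cdots x_N^{\mu_N}$, and similarly for $\nu$, we put $(\mu,\nu)=\sum_{i=1}^N\mu_i\nu_i$. The coefficient of $x^\mu$ in $f$ is denoted $f_\mu$. It is rational in $s,\kappa,q$ and a Laurent polynomial in $t$.

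Shiraishi introduced these functions in 2019 and identified them with generating series for Euler characteristics of affine Laumon spaces. At $p=0$ they reduce to the asymptotically free eigenfunctions of the Macdonald operators \cite{NS}. Those eigenfunctions are defined by a difference equation, whereas $f$ was defined only by its series. An equation for $f$ was proposed by Langmann, Noumi and Shiraishi \cite[Section 4.2]{LNS}. Put
\[
\omega(x):=\prod_{(a,b)}\frac{(x_b/x_a)_\infty}{(tx_b/x_a)_\infty},
\]
let $T_{\kappa,p}$ be the shift $p\mapsto\kappa p$, and define
\[
\cT:=\sum_\theta\prod_{(a,b)}(x_b/x_a)^{\theta_{ab}}\;
q^{\frac12\sum_{i=1}^N\left(x_i\partial_{x_i}+(N-i)\log t/\log q\right)^2}\,T_{\kappa,p}\;c(\theta|x)\,\omega(x).
\]
The last two factors are expanded in the $x^{\alpha_k}$ and act by multiplication. Their conjecture is that, for $s_i=t^{N-i}q^{\lambda_i}$,
\begin{equation}\label{conj}
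\cT\,x^\lambda f(x|s)=\varepsilon\,x^\lambda f(x|s),\qquad \varepsilon=q^{\frac12\sum_{i=1}^N(\log s_i/\log q)^2}.
\end{equation}
Our objective is to prove (\ref{conj}) for all $N$.

It is convenient to remove $x^\lambda$. Take a third set of variables $y$, with its own nome $y^\delta$, and let $\cG$ be the map, linear over series in $x$ and $s$, given by
\[
\cG(y^\mu):=q^{(\mu,\mu)/2}x^\mu s^\mu .
\]
The Gaussian in $\cT$, together with $T_{\kappa,p}$, multiplies $x^{\lambda+\mu}$ by $\varepsilon q^{(\mu,\mu)/2}s^\mu$. Hence (\ref{conj}) is equivalent to
\begin{equation}\label{heat}
\cG\bigl[f(x|y)\,\omega(y)\,f(y|s)\bigr]=f(x|s),
\end{equation}
where the bracket is expanded in the $y^{\alpha_k}$. The left hand side is the constant term in $y$, at $y^\delta=p\kappa$, of the bracket times a product of theta functions. Thus (\ref{heat}) is an affine version of the Cherednik--Macdonald--Mehta identity \cite{Ch}.

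The case $p=0$ of (\ref{conj}) was proved in \cite{LNS}, using the Macdonald operators. Felder and Varchenko \cite{FV1,FV2} had earlier introduced a heat equation of the same shape for elliptic hypergeometric integrals of type $\mathfrak{sl}_2$, and proved it in the first non-trivial case. Shakirov \cite{Sha} has recently proposed elliptic Cherednik--Macdonald--Mehta identities for Shiraishi's functions with $N=2$. Difference equations for affine Laumon series of other kinds are studied in \cite{Aw,DK}. To our knowledge (\ref{conj}) has remained open for every $N\geq2$. We prove it as an identity of formal series. We do not discuss convergence, nor match our normalisations with those of \cite{FV1,FV2,Sha}.

The method resembles Baratta's derivation \cite{Ba} of Pieri-type formulas for nonsymmetric Macdonald polynomials, which builds on Knop and Sahi \cite{Kn,KS}. There the operation of interest is transferred to polynomials that are characterised by their degree and their values at spectral points, and is expanded as an explicit difference operator. The vanishing conditions then force the form of the answer, and an evaluation fixes the normalisation. Our treatment of $\cT$ has a similar outline. The coefficient $c(\theta|s)$ is a product over $l$ of Macdonald's Pieri coefficients, written in the spectral variables $s_a^{(l)}$. So $f$ results from a chain of difference operators in $s$, and we show that these produce interpolation conditions.

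The conditions we use, for $t=q^{-m}$, are the affine form of those defining the Baker--Akhiezer functions of Etingof and Styrkas \cite{ES} and Chalykh \cite{Cha}. For finite root systems, the Newton polytope argument for uniqueness is Chalykh's, and the cancellation of residues against a Gaussian is due to Chalykh and Etingof \cite{CE}. It is reported in \cite[Section 6]{MMP} that Shiraishi's functions satisfy a set of such equations, which however do not determine them. What we add is a proof of the conditions for every real affine root, a degree bound under which they determine the function up to a series in $p$ and $\kappa$, and the computation of that series. The only non-elementary result we quote is the $(q,t)$-Nekrasov--Okounkov formula (\ref{NO}).

The conditions are set up in Section \ref{s2}, and are proved in the variables $s$ in Section \ref{s3}. Their counterparts in $x$ are deduced in Section \ref{s4}. Section \ref{s5} contains the evaluation that fixes the normalisation. Equation (\ref{conj}) is then Proposition \ref{main} in Section \ref{s6}. In the last section we let $p\to0$ and recover the result of \cite{LNS}.

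\section{Interpolation Conditions and Uniqueness}\label{s2}

Unless stated otherwise we now take $N\geq2$ and $t=q^{-m}$ with $m$ a positive integer, and we write $\F=\mathbb{Q}(q)$.

A pair is \emph{real} if $a\not\equiv b \pmod N$. The real pairs correspond bijectively to the positive real roots $\alpha_{ab}$. These form the set $R^+$, and $R=R^+\cup(-R^+)$. The other pairs give each $r\delta$, $r\geq1$, exactly $N$ times. For $\beta\in R$ put $w_\beta\mu=\mu-(\beta,\mu)\beta$. On monomials $w_{\alpha_{ab}}$ interchanges $s_a$ and $s_b$, and fixes $\kappa$ and the $s_c$ with $c\not\equiv a,b$. The reflections $w_k=w_{\alpha_k}$ generate the affine Weyl group $W$.

A \emph{grading} is a linear form $\xi:Q\to\mathbb{R}$ with $\xi(\delta)>0$. It is \emph{regular} if it has no zero on $R$. An example is the height $\hgt$, with $\hgt\alpha_k=1$. Our degree bound is membership of the set
\[
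\Pi:=\{\nu\in Q:\ \xi(\nu)\geq h(\xi)\text{ for all gradings }\xi\},\qquad
h(\xi):=m\sum_{\beta\in R^+}\min(0,\xi(\beta)).
\]
It has three properties.
\begin{itemize}
\item[(P1)] $\Pi$ is the largest subset of $Q^+$ stable under the maps $\nu\mapsto w_k\nu+m\alpha_k$. Indeed $h(\xi\circ w_k)=h(\xi)-m\xi(\alpha_k)$, and every grading is $W$-conjugate to one that is non-negative on $Q^+$, where $h=0$.
\item[(P2)] Only finitely many $\nu\in\Pi$ have $\xi(\nu)$ below a given bound. This is because all gradings near $\xi$ are bounded below on $\Pi$.
\item[(P3)] A regular $\xi$ attains its minimum on $\Pi$ only at $\nu_\xi:=m\sum_{\beta\in R^+,\,\xi(\beta)<0}\beta$. This is because $h$ is linear near $\xi$.
\end{itemize}

Given a field $\K\supseteq\F$, let $\cR$ be the ring of series $G=\sum_{\nu\in Q}G_\nu s^\nu$ over $\K$ whose support has the finiteness property (P2) for every grading. The least value $v_\xi(G)$ of $\xi$ on the support is a valuation on the integral domain $\cR$, and extends to its fraction field. We put $\CT(G)=\sum_rG_{r\delta}\kappa^r$.

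For $\beta\in R$, the part of $G$ with exponents in a coset $\nu+\Z\beta$ is $s^\nu g(s^\beta)$ with $g$ a Laurent polynomial. We call it a \emph{$\beta$-string}. Its \emph{length} is the difference between the highest and lowest degrees in $g$. Setting $s^\beta=c\neq0$ in every string is a homomorphism from $\cR$ to an integral domain, and this is the meaning of ``on $s^\beta=c$''.

Let $\tau_\beta$ be the shift $s^\nu\mapsto q^{-(\beta,\nu)}s^\nu$. Note that $\tau_\beta^jG=w_\beta G$ on $s^\beta=q^j$. Let $\nu\mapsto z^\nu$ be a homomorphism $Q\to\K^\times$. We say that $G$ satisfies the \emph{interpolation condition} $I_\beta$ \emph{with parameter} $z$ if
\begin{equation}\label{I}
\tau_\beta^jG=(t^{\hgt\beta}z^\beta)^jG\quad\text{on }s^\beta=q^j,\qquad j=1,\dots,m .
\end{equation}
Applying $\tau_\beta^{-j}$ shows that $I_\beta$ and $I_{-\beta}$ are equivalent. For the string $s^\nu g(s^\beta)$ the condition reads
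\begin{equation}\label{string}
g(q^{-j})=c^jg(q^j),\qquad c=t^{\hgt\beta}q^{(\beta,\nu)}z^\beta .
\end{equation}

\begin{lemma}\label{basic}
Suppose $G$ satisfies $I_\beta$ with parameter $z$.
\begin{itemize}
\item[(i)] $s^\nu G$ satisfies $I_\beta$ with $z^\beta$ replaced by $q^{-(\beta,\nu)}z^\beta$.
\item[(ii)] $s^{m\alpha_k}w_kG$ satisfies $I_{w_k\beta}$ with parameter $\nu\mapsto z^{w_k\nu}$.
\item[(iii)] If $z^\beta\notin q^{\Z}$, every non-zero $\beta$-string of $G$ has length at least $m$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is immediate. Part (ii) follows from (i) and $\hgt(w_k\beta)=\hgt\beta+(w_k\beta,\alpha_k)$.

For (iii) put $\zeta_d=c^{1/2}q^d$. Then (\ref{string}) says that $\sum_dg_d(\zeta_d^j-\zeta_d^{-j})=0$ for $j=1,\dots,m$. Now $(\zeta^j-\zeta^{-j})/(\zeta-\zeta^{-1})$ is a monic polynomial of degree $j-1$ in $\zeta+\zeta^{-1}$. Since $c\notin q^\Z$, the $\zeta_d-\zeta_d^{-1}$ are non-zero and the $\zeta_d+\zeta_d^{-1}$ are distinct. By Vandermonde's determinant a non-zero solution has at least $m+1$ terms.
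\end{proof}

\begin{lemma}\label{concave}
Let $0\neq G\in\cR$. Suppose that, for each $\beta\in R^+$, every non-zero $\beta$-string of $G$ has length at least $m_\beta$. Then
\[
\phi(\xi):=v_\xi(G)-\sum_{\beta\in R^+}m_\beta\min(0,\xi(\beta))
\]
is concave on the affine space $\xi(\delta)=1$.
\end{lemma}

\begin{proof}
The function $v_\xi(G)$ is concave, hence continuous. It therefore suffices to consider a line $\xi+u\eta$, $u\in\mathbb{R}$, which meets the walls $\xi(\beta)=0$ one at a time. Between walls $\phi$ is concave. On the wall of $\beta$ the minimum $v_\xi(G)$ is attained along a whole $\beta$-string, so the slope of $v_\xi(G)$ drops there by at least $m_\beta|\eta(\beta)|$. The slope of the subtracted sum drops by exactly this amount.
\end{proof}

\begin{corollary}\label{unique}
Let $G$ be supported in $\Pi$. Suppose that for each $\beta\in R^+$ either $G$ satisfies $I_\beta$ with $z^\beta\notin q^\Z$, or $G$ vanishes on $s^\beta=c$ for $m$ distinct non-zero values of $c$. If $\CT(G)=0$ then $G=0$.
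\end{corollary}

\begin{proof}
If $G\neq0$, Lemma \ref{concave} applies with every $m_\beta=m$. A concave function which is bounded below on an affine space is constant, so $v_\xi(G)=h(\xi)+r$ for some $r$. Thus $v_\xi(G)=r$ on the open set where all $\xi(\alpha_k)>0$. An exponent attaining the minimum at a point of this set must be $r\delta$, and so $\CT(G)\neq0$.
\end{proof}

\section{Difference Operators in the Spectral Variables}\label{s3}

The series to which we apply these results is
\[
\Psi(x;s):=\Delta(s)f(x|s),\qquad \Delta(s):=\prod_{(a,b)}(qs_b/s_a)_m ,
\]
expanded in the $x^{\alpha_k}$ and $s^{\alpha_k}$. Since $t=q^{-m}$, only $\theta$ with all $\theta_{ab}\leq m$ contribute to (\ref{f}). We begin by rewriting the summand. Put
\[
\gamma(u,v):=\prod_{r=0}^m(u-q^{-r}v),\qquad D(u,v):=\prod_{r=-m}^m(u-q^rv),\qquad A(u):=\{u,q^{-1}u,\dots,q^{-m}u\}.
\]
Then $D(v,u)=-D(u,v)$, and $\gamma(u,v)\gamma(v,u)$ is a constant multiple of $(u-v)D(u,v)$. With $\gamma'$ the derivative in the first argument,
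\begin{equation}\label{weight}
\frac{(t)_n}{(q)_n}=(t)_m\frac{z^m}{\gamma'(z,u)},\qquad z=q^{-n}u\in A(u).
\end{equation}
The two kinds of factor in (\ref{B}) are
\[
\frac{(tz)_n}{(qz)_n}=\frac{(tz)_{m+1}}{(q^ntz)_{m+1}},\qquad
\frac{(qz/t)_n}{(z)_n}=\frac{(q^nz)_{m+1}}{(z)_{m+1}} .
\]
Moreover $u^{m+1}(tv/u)_{m+1}=\gamma(u,v)$, while $u^{m+1}(v/u)_{m+1}$ is a constant multiple of $\gamma(v,u)$. On substituting these into $B_{ik}$ the constants cancel, and the powers of the $s_i^{(l)}$ telescope to $(t/q)^{\theta_{ik}}$. Hence
\begin{equation}\label{V}
\begin{gathered}
(q/t)^{\theta_{ik}}(qs_k/s_i)_m\,B_{ik}=s_i^{-m}V_{ik},\\
V_{ik}:=D(s_i,s_k)\,
\frac{\prod_{l<L'}\gamma\bigl(s_i^{(l)},s_k^{(l)}\bigr)\gamma\bigl(s_k^{(l)},s_i^{(l)}\bigr)}
{\prod_{l\leq L'}\gamma\bigl(s_i^{(l-1)},s_k^{(l)}\bigr)\gamma\bigl(s_k^{(l-1)},s_i^{(l)}\bigr)} .
\end{gathered}
\end{equation}
Here any factor $\gamma$ with an undefined argument is omitted, and $L'\geq\max(i,k)$ is any integer with $s_i^{(L')}=s_i$ and $s_k^{(L')}=s_k$. The point of this form is that $V_{ki}=-V_{ik}$.

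By (\ref{weight}) the sums over $\theta$ are divided differences. To keep track of denominators, let $\K$ be a field containing $\F(\kappa)$. Let $\cO$ be the ring of rational functions over $\K$, in finitely many variables, whose denominators are products of factors $z-c$ with $c\in\K$, and $z-q^n\kappa^rz'$ with $r\neq0$. Here $z,z'$ are among the variables. This ring is stable under substitutions $z\mapsto q^nz'$. It is therefore stable under divided differences in $z$ with nodes of the form $q^nz'$.

We call $F(u,v)\in\cO$ \emph{quasi-invariant} if $F(u,v)=F(v,u)$ whenever $v=q^ju$ with $|j|\leq m$. In the next lemma the functions may depend on further variables.

\begin{lemma}\label{ranktwo}
Let $\Gamma(z)=\gamma(z,u)\gamma(z,v)$. Let $H(z;u,v)$ and $F(z,z';u,v)$ lie in $\cO$ and be symmetric in $u,v$, and let $F$ be quasi-invariant in $(z,z')$. Then
\[
D(u,v)\sum_{z\in A(u)}\frac{H(z;u,v)}{\Gamma'(z)}
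\qquad\text{and}\qquad
D(u,v)\sum_{z\in A(u)}\sum_{z'\in A(v)}\frac{(z-z')F(z,z';u,v)}{\Gamma'(z)\Gamma'(z')}
\]
lie in $\cO$ and are quasi-invariant in $(u,v)$.
\end{lemma}

\begin{proof}
For $z\in A(u)$ we have $\Gamma'(z)=\gamma'(z,u)\gamma(z,v)$. The first factor is a monomial and the second divides $D(u,v)$, so the first expression lies in $\cO$. Write it as $D(u,v)S(u,v)$. Then $S(u,v)+S(v,u)$ is the divided difference of $H$ over $A(u)\cup A(v)$, and so lies in $\cO$. Therefore
\[
D(u,v)S(u,v)-D(v,u)S(v,u)=D(u,v)\bigl(S(u,v)+S(v,u)\bigr)
\]
vanishes when $v=q^ju$ with $|j|\leq m$.

In the second expression, quasi-invariance makes the summand antisymmetric in $z,z'$ when both lie in $A(u)$. We may therefore extend the sum over $z'$ to $A(u)\cup A(v)$. That sum is then a divided difference, which lies in $\cO$ and is symmetric in $u,v$. This reduces the second expression to the first.
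\end{proof}

\begin{proposition}\label{sside}
The series $\Psi(x;s)$ is supported in $\Pi\times\Pi$. As a series in $s$ it satisfies every $I_\beta$ with parameter $x$.
\end{proposition}

\begin{proof}
Fix a real pair $(a,b)$ and put $\beta=\alpha_{ab}$. Fix the $\theta_{il}$ with $i\not\equiv a,b$, and an integer $L>b$. Let $\Sigma$ be the part of $\Psi$ obtained by summing over all $\theta_{al},\theta_{bl}$ with $l\leq L$, those with $l>L$ being zero. Up to any given degree in $x$, the series $\Psi$ is a finite sum of such parts. We show that $\Sigma$ has no pole on $s^\beta=q^n$ for any $n\in\Z$, and satisfies $I_\beta$.

Apart from a fixed monomial, $\Sigma$ is a Laurent polynomial in $x_a,\dots,x_L$. We may treat these as independent variables, and it is enough to prove both claims when $x_l=q^{n_l}$ for arbitrary integers $n_l$.

Put $u_l=s_a^{(l)}$ and $v_l=s_b^{(l)}$. Thus $(u_l,v_l)=(s_a,s_b)$ for $l\geq L$, while for $l\leq L$ the variable $u_{l-1}$ runs over $A(u_l)$ and $v_{l-1}$ over $A(v_l)$. Let $\K$ be generated over $\F(\kappa)$ by the $s_c$ with $c\not\equiv a,b$. Call a function of $u_a,\dots,u_L,v_b,\dots,v_L$ \emph{balanced} if it lies in $\cO$ and is symmetric in $u_l,v_l$ for each $l$ with $b\leq l\leq L$. We examine the factors of the summand in turn.

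First take the factors (\ref{V}) of the pairs other than $(a,b)$. Those involving the class of $a$ or $b$ fall into blocks
\[
\{a,b\}\times\{c\}\quad(c\not\equiv a,b),\qquad\qquad \{a,b\}\times\{a+rN,b+rN\}\quad(r\geq1),
\]
each such pair occurring once. Use a common $L'$ within a block, and recall that $s_{i+rN}^{(l+rN)}=\kappa^rs_i^{(l)}$. The product of the $V$'s in a block is then balanced, since $u_l$ and $v_l$ enter it in the same way. The product of the monomials $s_i^{-m}$ in a block is balanced as well, apart from a factor $s_a^{-m}$ when $a<c<b$ and a factor $s_a^{-2m}$ when $a+rN<b$. Together these exceptions give $s_a^{-m(b-a-1)}$. Outside finitely many blocks every $B_{ik}$ is $1$ throughout the sum. We set aside the remaining blocks, and the factors of $\Delta$ not involving $s_a,s_b$. They form a common factor $\Delta'\in\cR$, which is invariant under $w_\beta$ and does not vanish on $s^\beta=q^n$.

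Next put $Y_{a-1}=1$, $Y_l=u_l$ for $a\leq l<b$, and $Y_l=u_lv_l$ for $l\geq b$. Then
\[
\prod_{l>a}(x_l/x_a)^{\theta_{al}}\prod_{l>b}(x_l/x_b)^{\theta_{bl}}
=s_a^{-n_a}s_b^{-n_b}\prod_{l=a}^L(Y_l/Y_{l-1})^{n_l},
\]
and the last product is balanced. Finally apply (\ref{weight}) to each $\theta_{al}$ and $\theta_{bl}$. The numerators multiply to a constant times $\prod_{l<L}Y_l^m$, which is balanced.

Now include $s_a^{-m}V_{ab}$, with $L'=L$, and write $\Gamma_l(z)=\gamma(z,u_l)\gamma(z,v_l)$. We obtain
\begin{equation}\label{Sigma}
\Sigma=\Delta'\,s_a^{-m(b-a)-n_a}s_b^{-n_b}F(s_a,s_b),
\end{equation}
where, for some balanced $H$,
\[
F=\sum\frac{H}{\prod_{l=a+1}^{b-1}\gamma'(u_{l-1},u_l)}\cdot
\frac{D(u_b,v_b)}{\Gamma_b'(u_{b-1})}\cdot
\prod_{l=b}^{L-1}\frac{(u_l-v_l)\,D(u_{l+1},v_{l+1})}{\Gamma'_{l+1}(u_l)\Gamma'_{l+1}(v_l)} .
\]
Carry out the sums in order of increasing $l$. Those over $u_a,\dots,u_{b-2}$ are divided differences, and leave a balanced function. The sum over $u_{b-1}$ is of the first kind in Lemma \ref{ranktwo}, and each later sum over $(u_l,v_l)$ is of the second kind. At every step the symmetry in the higher pairs of variables is retained. So $F$ lies in $\cO$ and is quasi-invariant. In particular it has no pole on $s^\beta=q^n$. By (\ref{Sigma}), on $s^\beta=q^j$ with $1\leq j\leq m$ we have
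\[
w_\beta\Sigma=q^{j(n_b-n_a-m(b-a))}\Sigma=(t^{b-a}x_b/x_a)^j\Sigma ,
\]
which is $I_\beta$.

It remains to bound the support. In $x$ the bound follows from $0\leq\theta_{ab}\leq m$. By what we have proved, each $f_\mu$ has a denominator consisting of finitely many of the factors $(qs^\beta)_m$, $\beta\in R^+$, and a polynomial in $\kappa$ which is non-zero at $\kappa=0$. Hence $\Delta f_\mu\in\cR$. Also $f_\mu$ is a linear combination of products of ratios $(1-cs^\nu)/(1-c's^\nu)$ with $c,c'\neq0$, so $v_\xi(f_\mu)\geq0$ for every $\xi$. Since $v_\xi(\Delta)=h(\xi)$, the series $\Delta f_\mu$ is supported in $\Pi$.
\end{proof}

We will also need the extreme coefficients of $\Psi$. Put $\Delta_1(z)=\prod_{r\geq1}(qz^r)_m$. For a regular grading $\xi$ and a linear form $\xi'$ with no zero on $R$, define
\[
P_{\xi,\xi'}(x):=\prod_{\substack{\beta\in R\\ \xi(\beta)>0,\ \xi'(\beta)>0}}(qx^\beta)_m
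\prod_{\substack{\beta\in R\\ \xi(\beta)>0>\xi'(\beta)}}(tx^\beta)_m .
\]
We have $(qz)_m=c_mz^m(t/z)_m$ with $c_m=(-1)^mq^{m(m+1)/2}$. So if $\xi$ is regular and negative on exactly $d$ roots of $R^+$, then
\begin{equation}\label{Delta}
\Delta(s)=c_m^d\,s^{\nu_\xi}\Delta_1(\kappa)^NP_{\xi,\hgt}(s).
\end{equation}

\begin{corollary}\label{vertex}
The coefficient of $s^{\nu_\xi}$ in $\Psi$ is $c_m^d\,\Delta_1(p)^NP_{\hgt,\xi}(x)$.
\end{corollary}

\begin{proof}
From (\ref{B}),
\begin{equation}\label{limits}
B_{ab}\to1\ \text{ as } s_b/s_a\to0,\qquad B_{ab}\to(t/q)^{\theta_{ab}}\ \text{ as } s_b/s_a\to\infty .
\end{equation}
Accordingly the $\xi$-leading part of $f$ is a product of independent sums over the $\theta_{ab}$. By the $q$-binomial theorem the sum for $(a,b)$ is $(qx_b/x_a)_m$ if $\xi(\alpha_{ab})>0$, and $(tx_b/x_a)_m$ otherwise. Now use (\ref{Delta}).
\end{proof}

\section{The Reflection Formula and the Conditions in $x$}\label{s4}

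The properties found in Proposition \ref{sside} determine $\Psi$ almost completely.

\begin{proposition}\label{char}
Let $G(x;s)$ be a series over $\F$ supported in $\Pi\times\Pi$, which satisfies every $I_\beta$ in $s$ with parameter $x$. Then $G=C\Psi$ for some $C\in\F[[p,\kappa]]$.
\end{proposition}

\begin{proof}
Regard $G$ and $\Psi$ as series in $s$ over the fraction field $\K$ of the ring $\cR$ in the variables $x$. By Corollary \ref{vertex}, $\CT(\Psi)$ is invertible in $\K[[\kappa]]$. Corollary \ref{unique} then gives $G=C\Psi$ with $C=\CT(G)/\CT(\Psi)=\sum_rC_r\kappa^r$.

We show by induction that $C_r\in\F[[p]]$. After subtracting the earlier terms we may assume that $C_0=\dots=C_{r-1}=0$. Look at the coefficient of $s^{\nu_\xi+r\delta}$ in $G$. By (P3) and Corollary \ref{vertex}, it shows that $G_\xi:=C_rP_{\hgt,\xi}(x)$ is a series supported in $\Pi$ for every regular $\xi$. We have
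\[
G_{\hgt}P_{\hgt,\xi}=G_\xi P_{\hgt,\hgt}.
\]
Given $\beta\in R^+$, choose $\xi$ with $\xi(\beta)<0$. On $x^\beta=q^{-j}$ with $1\leq j\leq m$, the series $P_{\hgt,\hgt}$ vanishes and $P_{\hgt,\xi}$ does not. So $G_{\hgt}$ vanishes there. By Corollary \ref{unique}, $G_{\hgt}$ is $P_{\hgt,\hgt}$ times an element of $\F[[p]]$, as required.
\end{proof}

Let $\sigma_k$ be the involution which applies $w_k$ to both $x$ and $s$, and then multiplies by $(xs)^{m\alpha_k}$.

\begin{corollary}\label{reflect}
We have $\sigma_k\Psi=\Psi$ for every $k$.
\end{corollary}

\begin{proof}
By (P1) and Lemma \ref{basic}(ii), Proposition \ref{char} applies to $\sigma_k\Psi$. So $\sigma_k\Psi=C\Psi$, and $C^2=1$ because $\sigma_k$ fixes $p$ and $\kappa$. Hence $C$ is a constant, namely the coefficient of $(xs)^{m\alpha_k}$ in $\Psi$. By Corollary \ref{vertex} with $\nu_\xi=m\alpha_k$, this is $c_m$ times the coefficient of $z^m$ in $(tz)_m$, which gives $1$.
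\end{proof}

\begin{proposition}\label{xside}
As a series in $x$, $\Psi(x;s)$ satisfies every $I_\beta$ with parameter $s$.
\end{proposition}

\begin{proof}
Every real root is $W$-conjugate to some $\alpha_k$. By Corollary \ref{reflect} and Lemma \ref{basic}(ii) we may therefore take $\beta=\alpha:=\alpha_k$. Fix $j$ with $1\leq j\leq m$, and let a bar denote restriction to $x^\alpha=q^j$. By Corollary \ref{reflect}, the $j$th equation of $I_\alpha$ in $x$ is equivalent to the vanishing of
\[
U:=\overline\Psi-s^{(m-j)\alpha}w_k\overline\Psi ,
\]
where $w_k$ now acts on $s$ only. Suppose that $U\neq0$.

We have $\overline x^{\,w_k\beta}=q^{-j(\alpha,\beta)}\overline x^{\,\beta}$ for all $\beta$. So by Lemma \ref{basic}(i) and (ii) both terms of $U$ satisfy every $I_\beta$ in $s$ with the same parameter $\overline x$. For $\beta\in R^+\setminus\{\alpha\}$ we have $\overline x^{\,\beta}\notin q^\Z$, so the non-zero $\beta$-strings of $U$ have length at least $m$.

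For $\beta=\alpha$ the condition says that $w_kU=q^{(j-m)i}U$ on $s^\alpha=q^i$, for $1\leq i\leq m$. This holds trivially for $i=0$ too. On the other hand $s^{(m-j)\alpha}w_kU=-U$ by definition. So $U$ vanishes on $s^\alpha=q^i$ for $0\leq i\leq m$, and by the same antisymmetry for $-m\leq i<0$. Its non-zero $\alpha$-strings thus have length at least $2m+1$.

By Lemma \ref{concave} the function
\[
v_\xi(U)-h(\xi)-(m+1)\min(0,\xi(\alpha))+j\,\xi(\alpha)
\]
is concave on $\xi(\delta)=1$. Since $U$ is supported in $\Pi\cup(\Pi-j\alpha)$, this function is at least $(m+1-j)\max(0,-\xi(\alpha))$. It is therefore bounded below but not constant, which is impossible.
\end{proof}

\section{The Case $N=1$ and an Asymptotic Formula}\label{s5}

The factor left open by Proposition \ref{char} will be found by reduction to one variable. Let $Z(p,\kappa)$ be the series (\ref{f}) for $N=1$, and let $\omega_1(z)=\prod_{r\geq1}(z^r)_\infty/(tz^r)_\infty$. We use the $(q,t)$-Nekrasov--Okounkov formula of Rains and Warnaar \cite[Theorem 1.3]{RW} and Carlsson, Nekrasov and Okounkov \cite{CNO}. With $a,l$ the arm and leg lengths of a box in the partition $\pi$, it states that
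\begin{equation}\label{NO}
\log\sum_\pi p^{|\pi|}\prod_{\square\in\pi}
\frac{(1-uq^{a+1}r^l)(1-u^{-1}q^ar^{l+1})}{(1-q^{a+1}r^l)(1-q^ar^{l+1})}
=\sum_{n\geq1}\frac1n\,\frac{p^n}{1-p^n}\,\frac{(1-u^nq^n)(1-u^{-n}r^n)}{(1-q^n)(1-r^n)} .
\end{equation}

\begin{lemma}\label{one}
For arbitrary $t$ we have $Z(p,p\kappa)\,\omega_1(p\kappa)\,Z(p\kappa,\kappa)=Z(p,\kappa)$. That is, (\ref{heat}) holds for $N=1$.
\end{lemma}

\begin{proof}
Put $\pi_k=\sum_{l\geq k}\theta_{0l}$ and $u=t/q$. The boxes in row $i\leq k$ and in columns $\pi_{k+1}+1,\dots,\pi_k$ have leg length $k-i$. Sorting the factors of $c(\theta|s)$ accordingly gives
\[
c(\theta|s)=\prod_{\square\in\pi}\frac{1-uq^{-a}\kappa^{l+1}}{1-q^{-a}\kappa^{l+1}}\cdot\frac{1-u^{-1}q^{-a-1}\kappa^l}{1-q^{-a-1}\kappa^l},
\]
which is the summand of (\ref{NO}) at $r=1/\kappa$.

Write $\mathrm{Exp}[g]=\exp\sum_ng_n/n$, where $g_n$ is $g$ with every variable raised to the $n$th power. Put $\langle z\rangle=z/(1-z)$ and $e=(1-t)/(u(1-q))$. Then
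\[
Z(p,\kappa)=\mathrm{Exp}\bigl[e\langle p\rangle\bigl(1+(1-u)\langle\kappa\rangle\bigr)\bigr],\qquad
\omega_1(z)=\mathrm{Exp}[-eu\langle z\rangle].
\]
The claim follows from $\langle p\kappa\rangle\bigl(1+\langle p\rangle+\langle\kappa\rangle\bigr)=\langle p\rangle\langle\kappa\rangle$.
\end{proof}

We return to $N\geq2$ and $t=q^{-m}$. Let $\eta:Q\to\Z$ be linear, with $\eta(\delta)=0$ and with no zero on $R$. Substitute $s^\nu\mapsto\epsilon^{\eta(\nu)}s^\nu$ in $f$ and let $\epsilon\to0$ coefficientwise, so that $\kappa$ stays fixed. The limit $f^\eta$ exists by (\ref{limits}).

\begin{proposition}\label{limit}
We have $f^\eta=Z(p,\kappa)^NP_{\hgt,\eta}(x)$.
\end{proposition}

\begin{proof}
By Proposition \ref{xside}, each $\beta$-string of $f$ in $x$ satisfies (\ref{string}) with $z=s$. This is a finite linear relation between the rational functions $f_\mu$. Let $\beta\in R^+$ and $1\leq j\leq m$. In the limit, $f^\eta$ vanishes on $x^\beta=q^{-j}$ if $\eta(\beta)>0$, and on $x^\beta=q^j$ if $\eta(\beta)<0$. The series $P_{\hgt,\eta}$ has the same zeros, and both series are supported in $\Pi$. By Corollary \ref{unique}, $f^\eta=E\,P_{\hgt,\eta}$ with $E\in\F(\kappa)[[p]]$. Since $\CT\log P_{\hgt,\eta}=0$, we get $\log E=\CT\log f^\eta$.

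In $f^\eta$ the factors $B_{ab}$ of the real pairs are replaced by their limits (\ref{limits}). The other $B_{ab}$ involve only the $\theta_{il}$ with $i\equiv a$. Hence $f^\eta=F_1\cdots F_N$, where $F_a$ is the sum over the $\theta_{ab}$ with first index $a$, and is a power series in the $x_b/x_a$. For fixed $a$, a product of such ratios is a power of $p$ only if every $b$ occurring in it is congruent to $a$. So $\CT\log F_a$ is the logarithm of the part of $F_a$ in which $\theta_{ab}=0$ for all $b\not\equiv a$. By (\ref{B}) this part is $Z(p,\kappa)$.
\end{proof}

Now choose $\rho\in Q$ with $\rho_1,\dots,\rho_N$ distinct, and put
\[
\eta=N(\rho,\cdot),\qquad \xi_n=\hgt+n\eta\quad(n\in\Z).
\]
The gradings $\xi_n$ are regular. The group $W$ contains the translation $\mu\mapsto\mu+(\rho,\mu)\delta$, which carries each $\xi_n$ to $\xi_{n+1}$. When a grading has been assigned to each set of variables, let $v$ be the resulting total valuation. For a fixed $M>0$ we write $G\approx G'$ if $v(G-G')\geq v(G')+M$. This relation is compatible with products.

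\begin{proposition}\label{asym}
Grade $x$ by $\xi=\xi_n$ and $s$ by $\xi'=\xi_{n'}$. If $|n-n'|$ is large enough in terms of $M$, then for some non-zero $c\in\F$,
\[
\Psi(x;s)\approx c\,x^{\nu_\xi}s^{\nu_{\xi'}}P_{\xi,\xi'}(x)P_{\xi',\xi}(s)\,Z(p,\kappa)^N\Delta_1(\kappa)^N .
\]
\end{proposition}

\begin{proof}
The involution $\sigma_k$ fixes $\Psi$, and transforms the statement for $(\xi,\xi')$ into the statement for $(\xi\circ w_k,\xi'\circ w_k)$. So we may take $n=0$.

Since $v_{\xi'}(f_\mu)\geq0$, the terms $f_\mu x^\mu$ with $\hgt\mu\geq M$ may be ignored. In the remaining terms $B_{ab}=1$ and $\theta_{ab}=0$ unless $b-a<M$. For a real pair with $b-a<M$, the number $\xi'(\alpha_{ab})$ has the sign of $n'\eta(\alpha_{ab})$ and modulus at least $M$, once $|n'|$ is large. So $B_{ab}$ differs from its limit in (\ref{limits}) by a function of valuation at least $M$. By Proposition \ref{limit},
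\[
\Psi\approx\Delta f^{\,n'\eta}\approx\Delta\,Z(p,\kappa)^NP_{\hgt,\xi'}(x),
\]
and it remains to apply (\ref{Delta}).
\end{proof}

\section{The Heat Equation}\label{s6}

We can now compute the action of $\cT$. Multiplying (\ref{heat}) by $\Delta(s)$ turns it into $J=\Psi$, where
\[
J:=\cG(K),\qquad K:=\frac{\Psi(x;y)\Psi(y;s)}{\Omega(y)},\qquad
\Omega(y):=\prod_{(a,b)}(qy_b/y_a)_m(ty_b/y_a)_m ,
\]
and $1/\Omega$ is expanded in the $y^{\alpha_k}$.

We apply $\cG$ only to series whose $x$-exponents lie in a translate of $\Pi$, and whose $y$-exponents are bounded below in some grading. By (P2), each monomial in $x$ then receives contributions from finitely many monomials in $x$ and $y$. Checking on monomials gives, for $\beta\in R$ and with $\tau_\beta$ acting on $y$,
\begin{equation}\label{gauss}
\cG\bigl(y^{j\beta}\tau_\beta^jF\bigr)=q^{j^2}(xs)^{j\beta}\,\cG(F).
\end{equation}

\begin{proposition}\label{preserve}
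The series $J$ is supported in $\Pi\times\Pi$, and satisfies every $I_\beta$ in $s$ with parameter $x$.
\end{proposition}

\begin{proof}
We begin with the conditions. Let $\tau_s$ and $\tau_y$ be $\tau_\beta^j$ acting on $s$ and on $y$. From the definition of $\cG$ we have $\tau_sJ=\cG(\tau_y\tau_sK)$. On $s^\beta=q^j$, Proposition \ref{sside} gives $\tau_sK=(t^{\hgt\beta}y^\beta)^jK$. Hence, by (\ref{gauss}), on $s^\beta=q^j$
\[
\tau_sJ=t^{j\hgt\beta}q^{-2j^2}\cG\bigl(y^{j\beta}\tau_yK\bigr)
=t^{j\hgt\beta}q^{-j^2}(xs)^{j\beta}J=(t^{\hgt\beta}x^\beta)^jJ .
\]

Clearly $J$ is supported in $Q^+\times Q^+$. By (P1) the bound on its support will follow once we show that $\sigma_kJ=J$ for each $k$. Put $\alpha=\alpha_k$ and $Y=y^\alpha$. Write $\Omega=d(Y)\Omega'$, where
\[
d(Y)=\prod_{i=1}^m(1-q^iY)(1-q^{-i}Y)=Y^{2m}d(1/Y),
\]
so that $\Omega'$ is invariant under $w_k$. Put $H=\Psi(x;y)\Psi(y;s)/\Omega'$. Take a grading of $y$ that is zero on $\alpha$ and positive on the other $\alpha_i$. Each coefficient of $H$ in $x$ and $s$ has only finitely many $y$-exponents below any bound in this grading. In particular its $\alpha$-strings are finite.

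The series $K$ is $H$ times the expansion of $1/d(Y)$ at $Y=0$. Let $K'$ be $H$ times the expansion at $Y=\infty$. Apply $w_k$ to $x$, $y$ and $s$ simultaneously. This commutes with $\cG$. By Corollary \ref{reflect} it sends $H$ to $(xs)^{-m\alpha}Y^{-2m}H$, and so it sends $K$ to $(xs)^{-m\alpha}K'$. Thus $\sigma_kJ=\cG(K')$.

Write $1/d(Y)=\sum_je_j/(1-q^{-j}Y)$, summed over $j=\pm1,\dots,\pm m$. The symmetry of $d$ gives $e_{-j}=-t^{-2j}e_j$. We have
\[
K-K'=\sum_jF_j,\qquad F_j:=e_jH\sum_{n\in\Z}(q^{-j}Y)^n ,
\]
and $F_j$ depends only on the restriction of $H$ to $Y=q^j$.

Let $1\leq j\leq m$, and let $\tau_\alpha$ act on $y$. On $Y=q^j$ we have $\tau_\alpha^j\Omega'=\Omega'$. Applying Proposition \ref{sside} to $\Psi(x;y)$ and Proposition \ref{xside} to $\Psi(y;s)$, we find that $\tau_\alpha^jH=t^{2j}(xs)^{j\alpha}H$ there. Therefore
\[
Y^j\tau_\alpha^jF_{-j}=-(xs)^{j\alpha}Y^jF_j=-q^{j^2}(xs)^{j\alpha}F_j .
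\]
Comparison with (\ref{gauss}) gives $\cG(F_{-j})=-\cG(F_j)$. So $\cG(K)=\cG(K')$, as required.
\end{proof}

\begin{proposition}\label{main}
For every $N\geq1$, and for indeterminate $q,t,\kappa$ and $s$, equation (\ref{heat}) holds. Equivalently, the conjecture (\ref{conj}) of Langmann, Noumi and Shiraishi is true.
\end{proposition}

\begin{proof}
The case $N=1$ is Lemma \ref{one}. Let $N\geq2$, and suppose first that $t=q^{-m}$. By Propositions \ref{char} and \ref{preserve} we have $J=C\Psi$ with $C\in\F[[p,\kappa]]$. Comparing constant terms gives $C(0,0)=1$. We must show that $C$ is constant.

Fix $M$ and let $n$ be large. Grade $x$ by $\xi=\xi_n$, grade $s$ by $\xi'=\xi_{-n}$, and grade $y$ by $\xi+\xi'=2\hgt$. Then $\cG$ does not lower valuations. Proposition \ref{asym} applies to both $\Psi(x;y)$ and $\Psi(y;s)$. Grading $y$ by $2\hgt$ in place of $\hgt$ only improves its error term, because all $y$-exponents lie in $Q^+$ and the leading one is $0$. We combine the two approximations using two observations.

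First, a root with $0<\hgt\beta<M$ has $\xi(\beta)$ and $\xi'(\beta)$ of opposite signs. Hence the real roots cancel in
\[
\frac{P_{\hgt,\xi}(y)P_{\hgt,\xi'}(y)}{\Omega(y)}\approx\left(\frac{\omega_1(y^\delta)}{\Delta_1(y^\delta)}\right)^N .
\]
Second, a root with $0<\xi(\beta)<M$ has $\hgt\beta$ and $\xi'(\beta)$ of the same sign. Hence $P_{\xi,\hgt}(x)\approx P_{\xi,\xi'}(x)$, and likewise $P_{\xi',\hgt}(s)\approx P_{\xi',\xi}(s)$. So for some non-zero $c\in\F$,
\[
K\approx c\,x^{\nu_\xi}s^{\nu_{\xi'}}P_{\xi,\xi'}(x)P_{\xi',\xi}(s)\,
\bigl(Z(p,y^\delta)\,\omega_1(y^\delta)\,Z(y^\delta,\kappa)\bigr)^N\Delta_1(\kappa)^N .
\]
On the right hand side $\cG$ simply replaces $y^\delta$ by $p\kappa$. By Lemma \ref{one}, and Proposition \ref{asym} once more, $J\approx c'\Psi$ for some $c'\in\F$. Thus $v(C-c')\geq M$. Both $p$ and $\kappa$ have valuation $N$ whatever the value of $n$, and $M$ is arbitrary. So $C$ is constant, and $C=1$.

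This proves (\ref{heat}) for $t=q^{-m}$ and all $m\geq1$. On each side of (\ref{heat}) the coefficient of $x^\nu$ is a Laurent polynomial in $t$ over $\mathbb{Q}(q,s,\kappa)$. Two such polynomials which agree at infinitely many values of $t$ are equal.
\end{proof}

The equation can serve as a definition of the non-stationary Ruijsenaars function, just as the Macdonald operators define its limit at $p=0$.

\begin{corollary}
For generic $s$ and $\kappa$, the series $f(x|s)$ is the only power series $F$ in the $x^{\alpha_k}$ with constant term $1$ such that $\cT x^\lambda F=\varepsilon x^\lambda F$.
\end{corollary}

\begin{proof}
The operator $\varepsilon^{-1}x^{-\lambda}\cT x^\lambda$ sends $x^\nu$ to $q^{(\nu,\nu)/2}s^\nu x^\nu$ plus terms of greater height. For $\nu\neq0$ this diagonal entry is not $1$, so the coefficients of $F$ are determined recursively. Existence is Proposition \ref{main}.
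\end{proof}

\section{The Trigonometric Limit}

The trigonometric limit is $p\to0$ with $x_1,\dots,x_N$ fixed. Let $f_N$ and $\omega_N$ be defined as $f$ and $\omega$ were, but using only the pairs with $1\leq a<b\leq N$. Then $x^\lambda f_N(x|s)$ is the asymptotically free eigenfunction of the Macdonald operators \cite{NS}. We close by showing that Proposition \ref{main} contains the eigenvalue equation of \cite[Proposition 4.2]{LNS}, which in our notation is the following.

\begin{proposition}
For arbitrary $t$ we have $\cG\bigl[f_N(x|y)\,\omega_N(y)\,f_N(y|s)\bigr]=f_N(x|s)$.
\end{proposition}

\begin{proof}
The limit sets $x^{\alpha_N}=px_1/x_N$ equal to zero. This removes from (\ref{f}) every $\theta$ not supported on the pairs $1\leq a<b\leq N$. For the remaining $\theta$ we have $B_{ab}=1$ on all other pairs, so $f(x|\cdot)$ becomes $f_N(x|\cdot)$. Moreover $\cG(y^\mu)$ tends to zero when $\mu\in Q^+$ involves $\alpha_N$. We may therefore also set $y^{\alpha_N}=0$ in (\ref{heat}), which gives the result.
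\end{proof}

\end{document}
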